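\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Intertwining integrals and the boundary dynamical Weyl group}
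\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodish and Kalmykov attached a dynamical Weyl group to every split symmetric pair, and proved its braid relations using fusion operators and computations in rank two. We give a short proof which is the same in all types. Up to a scalar, the product of the dynamical operators along a reduced word is the ratio of two integrals over a unipotent group, and neither integral depends on the word.
\end{abstract}
\maketitle

\section{Introduction}

The dynamical Weyl group of a complex simple Lie algebra $\g$ is built from embeddings of Verma modules \cite{TV,EV}. The embeddings require an integral weight $\lambda$, but the resulting operators are rational in $\lambda$, so the braid relations pass from dominant integral weights to all weights.

Bodish and Kalmykov \cite{BK} carried this construction over to split symmetric pairs $\fk\subset\g$. Their operators involve gamma functions, and the passage to arbitrary $\lambda$ is no longer automatic. In this note we prove the braid relations directly, by writing the operators in terms of integrals over the split real group.

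\subsection{Boundary dynamical Weyl group}

Let $\fk\subset\g$ be the fixed subalgebra of the Chevalley involution, with generators $b_j=f_j-e_j$ indexed by the simple roots $\alpha_j$. Let $X$ be a finite-dimensional $\fk$-module. The \emph{boundary dynamical simple reflections} of \cite[Section 7]{BK} are the operators
\begin{equation}\label{E:def-A}
A^{\fk,s_j}_X(\lambda):=A_j(\langle\lambda+\rho,\alpha_j^\vee\rangle),
\qquad
A_j(t):=\frac{(-2i)^t}{\Gamma(t+1)}\cdot\frac{\Gamma\big(\frac{1+t+ib_j}{2}\big)}{\Gamma\big(\frac{1-t+ib_j}{2}\big)}\in\End(X).
\end{equation}
Here $i=\sqrt{-1}$ and $(-2i)^t=2^te^{-i\pi t/2}$. Functions of $b_j$ are defined by holomorphic functional calculus, which means eigenvalue by eigenvalue when $b_j$ is diagonalizable. Write $w\cdot\lambda=w(\lambda+\rho)-\rho$ for the dot action. We reprove \cite[Theorem 1.3]{BK} in the following form.

\begin{thm}[Theorem \ref{T:ratio}]\label{T:main}
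For every finite-dimensional $\fk$-module $X$ and all distinct simple roots $\alpha_j,\alpha_l$, there is an equality of meromorphic functions of $\lambda\in\h^*$
\[
\cdots A^{\fk,s_j}_X(s_ls_j\cdot\lambda)\,A^{\fk,s_l}_X(s_j\cdot\lambda)\,A^{\fk,s_j}_X(\lambda)
=\cdots A^{\fk,s_l}_X(s_js_l\cdot\lambda)\,A^{\fk,s_j}_X(s_l\cdot\lambda)\,A^{\fk,s_l}_X(\lambda),
\]
in which both products have length equal to the order of $s_js_l$.
\end{thm}

An integrable $\fk$-module is a sum of finite-dimensional submodules, so this covers all the modules considered in \cite{BK}. We do not assume that the center of $\fk$ acts semisimply.

The proof in \cite{BK} first shows that the operators \eqref{E:def-A} are compatible with the boundary fusion operator of \cite{RS}. This step needs a linear independence theorem for beta functions \cite[Appendix A]{BK}. The braid relations for the usual dynamical Weyl group then reduce the problem to a list of modules in types $A_2$, $C_2$ and $G_2$. These are treated with explicit matrices, a computer verification and, for $G_2$, the octonions \cite[Appendix B]{BK}. We know of no other proof; the sequel \cite{BM} concerns the boundary Casimir connection. The argument below uses none of these steps. Its inputs are the Iwasawa and Gauss decompositions, standard facts on reduced words, and two classical beta integrals.

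\subsection{Intertwining integrals}

Set $\ts_j:=\exp(\pi b_j/2)$ and
\begin{equation}\label{E:def-DS}
D_j(t):=\int_{-\pi/2}^{\pi/2}\exp(\varphi b_j)(\cos\varphi)^{t-1}\,d\varphi,
\qquad
S_j(t):=e^{i\pi t/2}\,\ts_j+e^{-i\pi t/2}\,\ts_j^{-1}.
\end{equation}
Up to a scalar, $A_j(t)$ equals $D_j(t)^{-1}S_j(t)$. The point of the proof is that $D_j$ and $S_j$ come from \emph{the same} rank one intertwining integral, applied to two different functions on the real group. One function, $\Phi$, is defined by the Iwasawa decomposition, and the other, $\Psi$, by the Gauss decomposition. Along a reduced word for $w$, the rank one integrals compose to a single integral $J_w$ over a unipotent group, and we find
\[
\text{product of the operators \eqref{E:def-A} along the word}=\text{scalar}\cdot J_w(\Phi)^{-1}J_w(\Psi).
\]
The right-hand side depends only on $w$.

\begin{remark}
The factorization of $J_w$ is due to Gindikin--Karpelevich \cite{GK} and Schiffmann \cite{Sch}, see also \cite{KS}; we include the short proof. Its evaluation on $\Phi$ is the standard computation of intertwining operators on a $K$-type, as in \cite{BCP}. The splitting of $A_j$ into a sine factor and a beta factor, and the link between the latter and principal series, are already noted in \cite[Section 7.4]{BK}.

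The evaluation on $\Psi$ is modeled on the functional equation for Whittaker functions \cite{Jac}, and on the cocycle relation for the scattering matrices of covering groups \cite{KP,GSS}. We replace the Whittaker character $e^{i\chi}$ by $(1-i\chi)^{-r}$, which makes all integrals absolutely convergent. We have not seen this use of $\Psi$, or the ratio formula, in the literature.
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:notation} fixes notation. Section \ref{s:weyl} gives the braid relations for the elements $\ts_j$, and Section \ref{s:integrals} contains the two properties of intertwining integrals that we need. In Section \ref{s:dynamical} we evaluate these integrals on $\Phi$ and $\Psi$ and prove Theorem \ref{T:main}.

\section{Lie theory notation}\label{s:notation}

\subsection{Roots and generators}

Let $\g_\R$ be the split real form of $\g$. Fix a Cartan involution $\theta$ acting by $-1$ on a Cartan subalgebra $\h_\R$, so that $\fk=\g^\theta$. We write $R\supset R_+$ for the roots and positive roots, $W$ for the Weyl group, and $\rho$ for the half-sum of $R_+$. For $\beta\in R$, choose root vectors $e_\beta\in\g_\R$ with
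\[
\theta(e_\beta)=-e_{-\beta}\qquad\text{and}\qquad [e_\beta,-\theta(e_\beta)]=\beta^\vee.
\]
The second condition determines $e_\beta$ up to sign. Put $f_\beta:=e_{-\beta}$ and $b_\beta:=f_\beta-e_\beta$, and abbreviate the subscript $\alpha_j$ to $j$.

\subsection{The real group}

Let $G$ be the connected, simply connected real Lie group with Lie algebra $\g_\R$. Denote by $K$, $T$, $N$ and $N_-$ the connected subgroups corresponding to $\g_\R^\theta$, to $\h_\R$, and to the positive and negative root spaces. Let $M$ be the centralizer of $T$ in $K$. For $a\in T$, $\nu\in\h_\R^*$ and $y>0$, write $a^\nu:=e^{\langle\nu,\log a\rangle}$ and $\alpha_j^\vee(y):=\exp\big((\log y)\alpha_j^\vee\big)$.

We use two standard decompositions \cite[Chapters VI and VII]{Kn}. Both lift from the adjoint group, since the center of $G$ lies in $M$.
\begin{itemize}
\item (Iwasawa) Multiplication $K\times T\times N\to G$ is a diffeomorphism.
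\item (Gauss) Multiplication $N_-\times M\times T\times N\to G$ is a diffeomorphism onto an open subset $\Omega$.
\end{itemize}
In particular $K$ is simply connected, so it acts on $X$. We use the same letter for an element of $K$ and for its action on $X$, and we fix an operator norm on $\End(X)$.

Suppose $k\in K$ normalizes $\h_\R$ and acts on it as $w\in W$. Since $\Ad_k$ commutes with $\theta$, the uniqueness of root vectors up to sign gives
\begin{equation}\label{E:signs}
\Ad_k(e_\beta)=\pm e_{w\beta}\qquad\text{and}\qquad\Ad_k(b_\beta)=\pm b_{w\beta}.
\end{equation}
This applies to $k\in M$ with $w=1$, and to $k=\ts_j=\exp(\pi b_j/2)$ with $w=s_j$. Note that $M$ normalizes $N$, that $\ts_j$ normalizes $T$ and $M$, and that $\ts_j^2\in M$.

\section{Boundary Weyl group}\label{s:weyl}

The following is the non-dynamical braid relation of \cite[Section 3]{BK}. The proof adapts an argument of Steinberg for Chevalley groups \cite{St}.

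\begin{prop}\label{P:tits}
The elements $\ts_j\in K$ satisfy the braid relations.
\end{prop}
\begin{proof}
Call the two simple roots $\alpha_1,\alpha_2$, and let $g=\ts_1\ts_2\ts_1\cdots$ and $g'=\ts_2\ts_1\ts_2\cdots$ be the two sides of the relation. Then $g=\ts_1k$ and $g'=k\ts_j$ for an alternating product $k$ and some $j\in\{1,2\}$. As $g$ and $g'$ have the same image in $W$, the image of $k$ sends $\alpha_j$ to $\pm\alpha_1$. By \eqref{E:signs} we get $k\ts_jk^{-1}=\ts_1^{\pm1}$, that is, $g'g^{-1}\in\{1,\ts_1^{-2}\}$. By symmetry, $g(g')^{-1}\in\{1,\ts_2^{-2}\}$.

Hence $g\neq g'$ would force $\ts_1^2\ts_2^2=1$. But $\ts_1^2\ts_2^2$ acts by $-1$ on the highest weight vector of the fundamental $\g$-module attached to $\alpha_1$.
\end{proof}

By a reduced word for $w\in W$ we mean a sequence $\bj=(j_1,\dots,j_\ell)$ such that $w=s_{j_\ell}\cdots s_{j_1}$ is a reduced expression. Any two such words are related by braid moves, so $\tw:=\ts_{j_\ell}\cdots\ts_{j_1}$ depends only on $w$.

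\section{Background on intertwining integrals}\label{s:integrals}

\subsection{Simple reflections}

For $x\in\R$, set $u_j(x):=\ts_j\exp(xf_j)\in G$.

\begin{defn}
A measurable function $F\colon G\to\End(X)$ has \defterm{weight} $\nu\in\h_\R^*$ if
\[
F(gman)=a^{-\nu-\rho}m^{-1}F(g)\qquad\text{for all $g\in G$, $m\in M$, $a\in T$, $n\in N$}.
\]
Wherever the integral converges absolutely, we put $(I_jF)(g):=\ts_j\int_\R F(gu_j(x))\,dx$.
\end{defn}

\begin{lm}\label{L:weight}
If $F$ has weight $\nu$, then $I_jF$ has weight $s_j\nu$ on the set where it is defined. Moreover, there is a constant $c$, independent of $g,m,a,n$, such that
\[
\int_\R\|F(gman\,u_j(x))\|\,dx\le c\,a^{-s_j\nu-\rho}\|m^{-1}\|\int_\R\|F(gu_j(x))\|\,dx.
\]
\end{lm}
\begin{proof}
Write $n=\exp(ye_j)n_1$, where $n_1$ lies in the subgroup of $N$ corresponding to $R_+\setminus\{\alpha_j\}$. This subgroup is normalized by $u_j(x)$, and $\Ad_{\ts_j}^{-1}(e_j)=-f_j$. Hence $nu_j(x)\in u_j(x-y)N$. Moving $a$ and $m$ to the right as well gives
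\begin{equation}\label{E:move}
man\,u_j(x)\in u_j(x')\,(\ts_j^{-1}m\ts_j)\,(\ts_j^{-1}a\ts_j)\,N,\qquad x'=\pm a^{\alpha_j}(x-y),
\end{equation}
where the sign depends only on $m$. Since $s_j\rho=\rho-\alpha_j$, it follows that
\[
F(gman\,u_j(x))=a^{-s_j\nu-\rho+\alpha_j}\,\ts_j^{-1}m^{-1}\ts_j\,F(gu_j(x')).
\]
Both claims follow on integrating, because $|dx|=a^{-\alpha_j}|dx'|$.
\end{proof}

\subsection{Reduced words}

Let $\bj$ be a reduced word for $w$. The roots $\beta_p:=s_{j_1}\cdots s_{j_{p-1}}(\alpha_{j_p})$, for $1\le p\le\ell$, enumerate the set $R_w:=\{\beta\in R_+\mid w\beta\notin R_+\}$. Let $\n_w$ be the real nilpotent Lie algebra with basis $\{f_\beta\}_{\beta\in R_w}$, equipped with the Lebesgue measure $dy$ in this basis. Define
\[
J_w(F):=\tw\int_{\n_w}F(\tw\exp y)\,dy.
\]
This expression involves no choice of reduced word.

\begin{lm}\label{L:word}
For every reduced word $\bj$ for $w$, we have
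\[
J_w(F)=\tw\int_{\R^\ell}F\big(u_{j_\ell}(x_\ell)\cdots u_{j_1}(x_1)\big)\,dx,
\]
and each side converges absolutely if the other does.
\end{lm}
\begin{proof}
Moving the elements $\ts_{j_p}$ to the left and using \eqref{E:signs}, we obtain
\[
u_{j_\ell}(x_\ell)\cdots u_{j_1}(x_1)=\tw\exp(\pm x_\ell f_{\beta_\ell})\cdots\exp(\pm x_1f_{\beta_1})=\tw\exp\Big(\sum_p y_pf_{\beta_p}\Big).
\]
By the Baker--Campbell--Hausdorff formula, $y_p$ is $\pm x_p$ plus a polynomial in those $x_q$ for which $\beta_q$ has smaller height than $\beta_p$. So $x\mapsto y$ is a bijection of $\R^\ell$ with Jacobian $\pm1$.
\end{proof}

\section{Boundary dynamical Weyl group}\label{s:dynamical}

\subsection{The case \texorpdfstring{$\so_2\subset\fsl_2$}{so2 in sl2}}

Recall the operators \eqref{E:def-A} and \eqref{E:def-DS}. Call $t>0$ \defterm{generic} if none of the numbers $(1+t\pm iz)/2$, with $z$ an eigenvalue of some $b_j$ on $X$, is a pole of $\Gamma$. This excludes only finitely many $t$.

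\begin{lm}\label{L:rank-one}
For $t>0$, the operator $D_j(t)$ commutes with $M$. For generic $t$ it is invertible, and
\begin{equation}\label{E:DAS}
te^{i\pi t/2}\,D_j(t)A_j(t)=S_j(t).
\end{equation}
\end{lm}
\begin{proof}
The integral $D_j(t)$ is an even function of $b_j$, so it commutes with $M$ by \eqref{E:signs}. Cauchy's beta integral \cite[(5.12.5)]{DLMF} states that
\[
\int_{-\pi/2}^{\pi/2}e^{\varphi z}(\cos\varphi)^{t-1}\,d\varphi
=\frac{2^{1-t}\pi\,\Gamma(t)}{\Gamma\big(\frac{1+t+iz}{2}\big)\Gamma\big(\frac{1+t-iz}{2}\big)}
\qquad\text{for $t>0$ and $z\in\mathbb{C}$}.
\]
This gives invertibility. It also shows that the left-hand side of \eqref{E:DAS} is the value at $z=b_j$ of
\[
\frac{2\pi}{\Gamma\big(\frac{1+t-iz}{2}\big)\Gamma\big(\frac{1-t+iz}{2}\big)}
=2\cos\frac{\pi(t-iz)}{2}=e^{i\pi t/2}e^{\pi z/2}+e^{-i\pi t/2}e^{-\pi z/2},
\]
where the first equality is the reflection formula for $\Gamma$.
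\end{proof}

\begin{example}
For $t=1$ we have $A_j(1)=b_j$, and \eqref{E:DAS} reduces to $b_j\int_{-\pi/2}^{\pi/2}\exp(\varphi b_j)\,d\varphi=\ts_j-\ts_j^{-1}$.
\end{example}

Next we record the Iwasawa and Gauss decompositions of $u_j(x)$.

\begin{lm}\label{L:decompose}
Let $|\varphi|<\pi/2$ and $v\in\R\setminus\{0\}$. Put $\epsilon=0$ if $v>0$ and $\epsilon=1$ if $v<0$. Then
\begin{align}
u_j(\tan\varphi)&\in\ts_j\exp(\varphi b_j)\,\alpha_j^\vee(1/\cos\varphi)\,N,\label{E:iwasawa}\\
u_j(-1/v)&\in\exp(vf_j)\,\ts_j^{2\epsilon}\,\alpha_j^\vee(1/|v|)\,N.\label{E:gauss}
\end{align}
\end{lm}
\begin{proof}
Multiplying $2\times2$ matrices, one finds
\begin{equation}\label{E:sl2}
\exp\big((\tan\varphi)f_j\big)=\exp(\varphi b_j)\,\alpha_j^\vee(1/\cos\varphi)\,\exp\big((\sin\varphi\cos\varphi)e_j\big)
\end{equation}
in $\mathrm{SL}_2(\R)$. Both sides are continuous in $\varphi$ and equal $1$ at $\varphi=0$. Thus \eqref{E:sl2} holds in the universal cover of $\mathrm{SL}_2(\R)$, and therefore in $G$. This proves \eqref{E:iwasawa}.

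Now let $\tan\varphi=-1/v$ and $\psi:=\varphi+\pi/2-\epsilon\pi$. Then $|\psi|<\pi/2$, $\tan\psi=v$, and $\cos\psi/\cos\varphi=1/|v|$. By \eqref{E:sl2} applied to $\psi$,
\[
\ts_j\exp(\varphi b_j)=\exp(\psi b_j)\,\ts_j^{2\epsilon}\in\exp(vf_j)\,\ts_j^{2\epsilon}\,\alpha_j^\vee(\cos\psi)\,N.
\]
Substituting this into \eqref{E:iwasawa} gives \eqref{E:gauss}.
\end{proof}

\subsection{Two test functions}

Let $\chi\colon N_-\to\R$ be the homomorphism with $\chi(\exp(vf_j))=v$ for all $j$.

\begin{defn}
For $\nu\in\h_\R^*$ and $0<r<1$, define functions $G\to\End(X)$ by
\[
\Phi_\nu(kan):=a^{-\nu-\rho}k^{-1}
\qquad\text{and}\qquad
\Psi_{\nu,r}(n_-man):=\big(1-i\chi(n_-)\big)^{-r}a^{-\nu-\rho}m^{-1},
\]
using the principal branch of the power and setting $\Psi_{\nu,r}=0$ outside $\Omega$.
\end{defn}

If $Y,Z\in\End(X)$ and $Y$ commutes with $M$, then $Y\Phi_\nu$ and $\Psi_{\nu,r}Z$ have weight $\nu$. The next proposition says that $I_j$ preserves both families.

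\begin{prop}\label{P:test}
Let $Y,Z$ be as above, and suppose that $t:=\langle\nu,\alpha_j^\vee\rangle$ satisfies $0<t<r<1$. Then
\begin{align}
I_j(Y\Phi_\nu)&=\ts_jYD_j(t)\ts_j^{-1}\,\Phi_{s_j\nu}&&\text{on $G$},\label{E:I-Phi}\\
I_j(\Psi_{\nu,r}Z)&=\Beta(t,r-t)\,\Psi_{s_j\nu,r-t}\,S_j(t)Z&&\text{on $\Omega$},\label{E:I-Psi}
\end{align}
where $\Beta$ is the beta function. For $g$ in the same two sets, and a constant $c$ independent of $g$,
\begin{equation}\label{E:bounds}
\int_\R\|\Phi_\nu(gu_j(x))\|\,dx\le c\|\Phi_{s_j\nu}(g)\|
\qquad\text{and}\qquad
\int_\R\|\Psi_{\nu,r}(gu_j(x))\|\,dx\le c\|\Psi_{s_j\nu,r-t}(g)\|.
\end{equation}
\end{prop}
\begin{proof}
The operator $\ts_jYD_j(t)\ts_j^{-1}$ commutes with $M$, so the right-hand sides of \eqref{E:I-Phi} and \eqref{E:I-Psi} have weight $s_j\nu$. By Lemma \ref{L:weight}, it is enough to prove the statements about $\Phi$ at $g=k\in K$, and those about $\Psi$ at $g=n_-\in N_-$.

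For $\Phi$, substitute $x=\tan\varphi$. By \eqref{E:iwasawa},
\[
\Phi_\nu(ku_j(x))\,dx=(\cos\varphi)^{t-1}\exp(-\varphi b_j)\,\ts_j^{-1}k^{-1}\,d\varphi.
\]
Integrating over $|\varphi|<\pi/2$ gives \eqref{E:I-Phi} and the first bound.

For $\Psi$, substitute $x=-1/v$ and put $C:=1-i\chi(n_-)$. By \eqref{E:gauss},
\[
\Psi_{\nu,r}(n_-u_j(x))\,dx=(C-iv)^{-r}|v|^{t-1}\,\ts_j^{-2\epsilon}\,dv.
\]
Euler's beta integral gives
\[
\int_0^\infty(C+\omega v)^{-r}v^{t-1}\,dv=\Beta(t,r-t)\,\omega^{-t}C^{t-r}
\]
for positive $C$ and $\omega$. This extends analytically to $\operatorname{Re}C>0$, $\operatorname{Re}\omega>0$, and then to $\omega=\mp i$ by dominated convergence. The half-lines $v>0$ and $v<0$ thus contribute $e^{i\pi t/2}$ and $e^{-i\pi t/2}\ts_j^{-2}$ respectively, times $\Beta(t,r-t)C^{t-r}$. Multiplying by $\ts_j$ gives \eqref{E:I-Psi}.

For the second bound, put $y=\chi(n_-)$. The integral $\int_\R|1-i(y+v)|^{-r}|v|^{t-1}\,dv$ is bounded for $|y|\le1$. For $|y|>1$ it is at most
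\[
\int_\R|y+v|^{-r}|v|^{t-1}\,dv=|y|^{t-r}\int_\R|1+v|^{-r}|v|^{t-1}\,dv,
\]
which is finite because $0<t<r<1$. So it is at most a constant times $|C|^{t-r}$.
\end{proof}

\subsection{The case \texorpdfstring{$\fk\subset\g$}{k in g}}

Let $\bj$ be a reduced word for $w$. Put $\nu:=\lambda+\rho$ and $t_\beta:=\langle\nu,\beta^\vee\rangle$, and write
\[
t_p:=t_{\beta_p}=\langle s_{j_{p-1}}\cdots s_{j_1}\nu,\alpha_{j_p}^\vee\rangle.
\]
By \eqref{E:def-A}, the product of the boundary dynamical simple reflections along $\bj$ is
\[
A_{\bj}(\lambda):=A_X^{\fk,s_{j_\ell}}(s_{j_{\ell-1}}\cdots s_{j_1}\cdot\lambda)\cdots A_X^{\fk,s_{j_1}}(\lambda)=A_{j_\ell}(t_\ell)\cdots A_{j_1}(t_1).
\]

\begin{thm}\label{T:ratio}
Fix $0<r<1$. Suppose that $\nu\in\h_\R^*$, that $t_\beta$ is positive and generic for all $\beta\in R_w$, and that $\tau:=\sum_{\beta\in R_w}t_\beta<r$. Then $J_w(\Phi_\nu)$ and $J_w(\Psi_{\nu,r})$ converge absolutely, the former is invertible, and
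\begin{equation}\label{E:ratio}
A_{\bj}(\lambda)=\frac{\Gamma(r)\,e^{-i\pi\tau/2}}{\Gamma(r-\tau)\prod_{\beta\in R_w}\Gamma(t_\beta+1)}\;J_w(\Phi_\nu)^{-1}J_w(\Psi_{\nu,r}).
\end{equation}
Consequently, the meromorphic function $A_{\bj}(\lambda)$ on $\h^*$ depends only on $w$.
\end{thm}
\begin{proof}
For $g\in\Omega$, equations \eqref{E:move} and \eqref{E:gauss} show that $gu_j(x)\in\Omega$ for all but one value of $x$. Also, $0<t_p<r-t_1-\dots-t_{p-1}<1$ for every $p$. We may therefore apply Proposition \ref{P:test} to the integral in Lemma \ref{L:word}, in the variables $x_1,\dots,x_\ell$ successively. The bounds \eqref{E:bounds} give absolute convergence, and Fubini's theorem gives $J_w(F)=(I_{j_\ell}\cdots I_{j_1}F)(1)$ for both test functions. So \eqref{E:I-Phi} and \eqref{E:I-Psi} yield
\begin{equation}\label{E:values}
J_w(\Phi_\nu)=Y_\ell
\qquad\text{and}\qquad
J_w(\Psi_{\nu,r})=\frac{\Gamma(r-\tau)\prod_p\Gamma(t_p)}{\Gamma(r)}\,S_{j_\ell}(t_\ell)\cdots S_{j_1}(t_1),
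\end{equation}
where $Y_0:=1$ and $Y_p:=\ts_{j_p}Y_{p-1}D_{j_p}(t_p)\ts_{j_p}^{-1}$. By Lemma \ref{L:rank-one} and induction, each $Y_p$ is invertible and commutes with $M$.

Fix $p$, and write $j=j_p$ and $t=t_p$. The operator $\ts_j^{-1}S_j(t)$ is a linear combination of the elements $1$ and $\ts_j^{-2}$ of $M$, so it commutes with $Y_{p-1}$. Hence, by \eqref{E:DAS},
\[
te^{i\pi t/2}\,Y_pA_j(t)=\ts_jY_{p-1}\ts_j^{-1}S_j(t)=S_j(t)Y_{p-1}.
\]
Applying this for $p=\ell,\dots,1$, we get
\[
\Big(e^{i\pi\tau/2}\prod_pt_p\Big)\,Y_\ell\,A_{\bj}(\lambda)=S_{j_\ell}(t_\ell)\cdots S_{j_1}(t_1).
\]
Together with \eqref{E:values}, this is \eqref{E:ratio}.

Neither the hypotheses on $\nu$ nor the right-hand side of \eqref{E:ratio} involve $\bj$. The hypotheses define an open subset of $\h_\R^*$, which is nonempty because it contains small generic multiples of $\rho$. Two meromorphic functions on $\h^*$ which agree on a nonempty open subset of $\h^*_\R$ are equal, and the last claim follows.
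\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The two sides of the braid relation are the products $A_{\bj}(\lambda)$ for the two reduced words of the longest element of the subgroup $\langle s_j,s_l\rangle\subset W$. They agree by Theorem \ref{T:ratio}.
\end{proof}

\begin{remark}
The second formula in \eqref{E:values} also shows that the operators $S_j(t)=-2\sin\big(\frac{\pi}{2}(t-1-ib_j)\big)$ satisfy the dynamical braid relations. This is the statement on sine operators which is checked separately in each rank two type in \cite[Appendix B]{BK}.
\end{remark}

\end{document}
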